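\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Leb}{\mathscr L}
\newcommand{\Haus}{\mathscr H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\BV}{BV}

\title[A short proof of renormalization in 2D]{A short proof of renormalization
for autonomous nearly incompressible BV vector fields in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bianchini, Bonicatto and Gusev proved that bounded, autonomous, compactly
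supported, nearly incompressible BV vector fields on $\R^2$ have the
renormalization property. We give a short proof of their theorem. We represent
the density and the given solution by a single measure on trajectories, and we
show that these trajectories do not branch, because a family of disjoint triods
in the plane is countable. The equation is never decomposed along level sets,
and no Sard-type property is needed. The BV regularity is used only at the zeros
of the field, and the lower bound on the density is not used at all.

\medskip
\noindent\textsc{Keywords}: transport equation, continuity equation,
renormalization, Superposition Principle, triods.

\smallskip
\noindent\textsc{MSC (2020)}: 35Q49, 35F10, 35D30, 34A36.
\end{abstract}

\maketitle

\section{Introduction and notation}

Let $I=(0,T)$ and let $b\colon\R^2\to\R^2$ be a bounded Borel vector field. This
note concerns the \emph{continuity equation}
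\begin{equation}\label{eq:CE}
\partial_t v+\dive(vb)=0,
\end{equation}
always understood in $\mathscr D'(I\times\R^2)$, and the \emph{transport equation}
\begin{equation}\label{eq:TE}
\partial_t u+b\cdot\nabla u=0.
\end{equation}
If $u$ is merely bounded and $\dive b$ has a singular part, the product
$b\cdot\nabla u$ has no direct meaning. One then interprets \eqref{eq:TE} by
means of a reference solution of \eqref{eq:CE}; see \cite{DeL}.

\begin{definition}
The field $b$ is \emph{nearly incompressible} if \eqref{eq:CE} has a solution
$\rho$, called a \emph{density}, with $C^{-1}\le\rho\le C$ a.e.\ for some $C>0$.
A function $u\in L^\infty(I\times\R^2)$ is then a \emph{$\rho$-weak solution} of
\eqref{eq:TE} if $\rho u$ solves \eqref{eq:CE}. The field has the
\emph{renormalization property} if $\beta(u)$ is a $\rho$-weak solution whenever
$u$ is one and $\beta\in C^1(\R)$.
\end{definition}

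Renormalization is the standard route to uniqueness for rough fields. It was
established by DiPerna and Lions \cite{DL} for Sobolev fields, and by Ambrosio
\cite{Amb} for BV fields with absolutely continuous divergence. Nearly
incompressible BV fields drew attention because renormalization for this class
implies Bressan's compactness conjecture \cite{Bre,ABD}.

In the autonomous planar case, Alberti, Bianchini and Crippa \cite{ABC1}
characterized the bounded divergence-free fields for which uniqueness holds.
Their criterion is a weak Sard property of the Hamiltonian, and their proof rests
on a structure theorem for level sets of Lipschitz functions \cite{ABC2}.
Bianchini and Gusev \cite{BG} extended the method to BV fields with a
time-independent density. Bianchini, Bonicatto and Gusev \cite{BBG} then obtained
the following result.

\begin{mthm}
Let $b\in\BV(\R^2;\R^2)$ be bounded, compactly supported and nearly
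incompressible. Then $b$ has the renormalization property.
\end{mthm}

\begin{corollary}\label{cor:uniq}
For such a field, bounded solutions of \eqref{eq:CE} and $\rho$-weak solutions
of \eqref{eq:TE} are determined by their initial data.
\end{corollary}

Later Bianchini and Bonicatto \cite{BB} settled the time-dependent case in every
dimension, by a much longer argument based on the untangling of trajectories; see
also \cite{ABRV}. As noted in \cite{Mar}, the planar proof of \cite{BBG} is the
simpler of the two.

Our purpose is to give a short and self-contained proof of the Main Theorem. Let
$Z:=\{b=0\}$. The only consequence of BV regularity that we use is
\begin{equation}\label{eq:flat}
\lim_{r\downarrow0}\frac1{r^3}\int_{B_r(x)}|b(y)|\,dy=0
\qquad\text{for $\Leb^2$-a.e. }x\in Z.
\end{equation}
We prove renormalization under this assumption for every bounded solution
$\rho\ge0$ of \eqref{eq:CE} (Theorem~\ref{thm:main}). The assumption cannot simply
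be dropped, in view of the divergence-free counterexamples in \cite{ABC1,ABC2}.

\subsection{Structure of the paper}

In \cite{BBG} the Superposition Principle is applied to $\rho$. The resulting
trajectories carry no information about $u$, so the equation for $u$ has to be
transferred to them. This is done by disintegrating it along the level sets of
local Hamiltonians, and it accounts for most of that paper.

We normalize $0\le u\le1$, apply the Principle to $\rho u$ and to $\rho(1-u)$,
and build the Hamiltonians from the \emph{sum} $\eta$ of the two measures. Then
$u(t,x)$ is the proportion of the curves passing through $x$ at time $t$ that come
from the first measure. It is therefore enough to show that only one curve passes
there, which is a question about ordinary differential equations. To answer it we
need to discard only countably many level sets. The structure theorem of
\cite{ABC2}, the coarea formula, disintegration of measures, the matching of
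Hamiltonians, the weak Sard property and normal traces all become unnecessary.

Section~\ref{s:setting} recalls the Superposition Principle and Moore's theorem
on triods. In Section~\ref{s:level} we confine the trajectories to level sets
without triods. In Section~\ref{s:zero} we show that almost no trajectory both
moves and rests. In Section~\ref{s:branch} we deduce that moving trajectories do
not meet, and in Section~\ref{s:main} we conclude.

Several ideas are borrowed, although no result of \cite{ABC1,ABC2,BB,BBG,BG} is
used in the proofs. The local Hamiltonians and their constancy along trajectories
come from \cite[Sections 2 and 5]{BBG}. Lemma~\ref{lem:zero} is essentially
contained in \cite[Section 6]{BBG}; we replace the trace and covering arguments
given there by one convolution estimate. Moore's theorem was applied to level sets
in \cite{ABC2}. Adding two superposition measures and showing that the sum is
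deterministic is a device from \cite{Amb}, and disjointness of trajectories is the
central theme of \cite{BB,ABRV}. The second step of Lemma~\ref{lem:ode} is
separation of variables for a discontinuous scalar equation, as in \cite{Bin}.

\subsection{Notation}

We fix an everywhere defined, bounded Borel representative of $b$. Moreover:
\begin{itemize}
\item $\Leb^d$ is Lebesgue measure, $\Haus^1$ is one-dimensional Hausdorff measure,
and $\nabla^\perp=(-\partial_2,\partial_1)$;
\item $B_r(x)$ is an open disc, called \emph{rational} if $x\in\mathbb Q^2$ and
$r\in\mathbb Q$;
\item $\Gamma:=C([0,T];\R^2)$, $e_t(\gamma):=\gamma(t)$, and $(e_t)_\#$ is the
push-forward by $e_t$;
\item an \emph{integral curve} is a Lipschitz curve $\gamma\in\Gamma$ with
$\dot\gamma=b(\gamma)$ a.e.;
\item an integral curve is \emph{moving} if $\gamma(t)\notin Z$ for a.e.\ $t$.
\end{itemize}
A moving curve is not constant on any interval, and a constant integral curve lies
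in $Z$.

\section{Setting of the problem}\label{s:setting}

\subsection{The Superposition Principle}

\begin{definition}
A finite nonnegative Borel measure $\eta$ on $\Gamma$ is \emph{admissible} if it is
concentrated on integral curves and, for some constant $C$,
\[
(e_t)_\#\eta\le C\Leb^2\qquad\text{for all }t\in[0,T].
\]
\end{definition}

\begin{theorem}[Ambrosio; see {\cite[Lemma 8.1.2 and Theorem 8.2.1]{AGS}}]
\label{thm:sp}
Let $v\ge0$ be a bounded solution of \eqref{eq:CE} in $L^\infty(I;L^1(\R^2))$. Then
there is an admissible measure $\eta$ with $(e_t)_\#\eta=v(t,\cdot)\Leb^2$ for
a.e.\ $t\in I$.
\end{theorem}

The cited results are stated for probability measures. They apply after
normalization, since $b$ is bounded and so the mass of $v$ is constant in time. The
bound on $(e_t)_\#\eta$ passes from a.e.\ $t$ to every $t$ by continuity.

Conversely, let $\eta$ be admissible and let $g\colon\Gamma\to\R$ be bounded and
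Borel. Then the measures $(e_t)_\#(g\eta)$ solve \eqref{eq:CE}, because for
$\varphi\in C_c^\infty(I\times\R^2)$
\begin{equation}\label{eq:converse}
\int_\Gamma g(\gamma)\int_0^T(\partial_t\varphi+b\cdot\nabla\varphi)(t,\gamma(t))
\,dt\,d\eta
=\int_\Gamma g(\gamma)\int_0^T\frac d{dt}\varphi(t,\gamma(t))\,dt\,d\eta=0.
\end{equation}

\subsection{Arcs and triods}

An \emph{arc} is a homeomorphic image of $[0,1]$. We use two elementary facts
\cite[Chapter 3]{Fal}: any two distinct points in the image of a continuous path
are joined by an arc inside that image, and the length of an arc equals its
$\Haus^1$ measure.

A \emph{triod} is a union of three arcs, its \emph{legs}, which have a common
endpoint, its \emph{centre}, and are otherwise pairwise disjoint. We include the
classical proof of the next lemma.

\begin{lemma}[Moore \cite{Moo}]\label{lem:moore}
A family of pairwise disjoint triods in $\R^2$ is at most countable.
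\end{lemma}

\begin{proof}
For each triod choose a rational disc $D$ which contains the centre and whose
closure misses the other endpoints of the legs. Cut each leg at its first point on
$\partial D$. Choose disjoint closed arcs $S_1,S_2,S_3\subset\partial D$, with
endpoints at rational angles, each containing one of the three cut points. There
are countably many possible labels $(D,S_1,S_2,S_3)$.

Suppose that three of the triods have the same label. For each $k$, join their
three cut points on $S_k$ to a common point $p_k$, by arcs which meet only at $p_k$
and run outside $\overline D$ in the angular sector spanned by $S_k$. Each of the
three centres is now joined to each of $p_1,p_2,p_3$, without crossings. This is
impossible, since the graph $K_{3,3}$ is not planar. Hence each label is used at
most twice.
\end{proof}

\section{Level sets and trajectories}\label{s:level}

\begin{lemma}\label{lem:ham}
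Let $\eta$ be admissible, let $B$ be an open disc and let $0<s<t<T$. Set
\[
\mathsf T:=\{\gamma\in\Gamma:\ \gamma(s)\notin B,\ \gamma(t)\notin B\}.
\]
There is a Lipschitz function $H\colon B\to\R$ such that, for $\eta$-a.e.\ $\gamma$:
\begin{enumerate}
\item[(i)] $H\circ\gamma$ is constant on each time interval during which $\gamma$
stays in $B$;
\item[(ii)] if $\gamma$ is moving and belongs to $\mathsf T$, then for a.e.\
$\tau\in(s,t)$ with $\gamma(\tau)\in B$ the level set of $H$ through $\gamma(\tau)$
contains no triod.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\eta$ is admissible, there is a bounded Borel function $m\ge0$ with
\begin{equation}\label{eq:m}
\int_A m\,dx=\int_{\mathsf T}\Leb^1\big(\{\tau\in(s,t):\gamma(\tau)\in A\}\big)
\,d\eta(\gamma)
\end{equation}
for all Borel sets $A\subset\R^2$. For $\phi\in C_c^\infty(B)$,
\[
\int m\,b\cdot\nabla\phi\,dx
=\int_{\mathsf T}\int_s^t\frac d{d\tau}\phi(\gamma(\tau))\,d\tau\,d\eta
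=\int_{\mathsf T}\big[\phi(\gamma(t))-\phi(\gamma(s))\big]\,d\eta=0 .
\]
So $mb$ is bounded and divergence-free in the disc $B$. Hence $mb=\nabla^\perp H$
a.e.\ in $B$ for some Lipschitz function $H$.

(i) Outside a Lebesgue negligible Borel set $N\subset B$, the function $H$ is
differentiable and $\nabla H\cdot b=0$. By admissibility and Fubini's theorem,
$\eta$-a.e.\ $\gamma$ spends zero time in $N$. For such an integral curve, the
classical chain rule gives $(H\circ\gamma)'=0$ a.e.\ on $\gamma^{-1}(B)$. Since
$H\circ\gamma$ is Lipschitz, (i) follows.

(ii) Let $E$ be the union of the level sets of $H$ that contain a triod. Distinct
level sets are disjoint, so by Lemma~\ref{lem:moore} this union is countable. The
gradient of a Lipschitz function vanishes a.e.\ on each level set. Hence $mb=0$
a.e.\ on $E$, that is, $m=0$ a.e.\ on $E\setminus Z$. By \eqref{eq:m},
$\eta$-a.e.\ $\gamma\in\mathsf T$ spends zero time in $E\setminus Z$ during
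$(s,t)$. A moving curve also spends zero time in $Z$, and (ii) follows.
\end{proof}

\section{Trajectories in the zero set}\label{s:zero}

This is the only step which needs any regularity of $b$.

\begin{lemma}\label{lem:zero}
Assume \eqref{eq:flat} and let $\eta$ be admissible. Then:
\begin{enumerate}
\item[(i)] for each $s\in[0,T]$, $\eta$-a.e.\ curve with $\gamma(s)\in Z$ is constant;
\item[(ii)] $\eta$-a.e.\ nonconstant curve is moving.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $s$, let $\eta'$ be the restriction of $\eta$ to $\{\gamma:\gamma(s)\in Z\}$,
and write $(e_t)_\#\eta'=v_t\Leb^2$. For $t\in[0,T]$ and $\phi\in C_c^\infty(\R^2)$,
\[
\Big|\int\phi\,(v_t-v_s)\,dx\Big|
\le\int_\Gamma\int_0^T|\nabla\phi\cdot b|(\gamma(\tau))\,d\tau\,d\eta'
\le CT\int|\nabla\phi|\,|b|\,dx .
\]
Take $\phi=\omega_r(x-\cdot)$, where $\omega_r=r^{-2}\omega(\cdot/r)$ is a standard
mollifier supported in $B_r(0)$. We get
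\[
|\omega_r*(v_t-v_s)|(x)\le\frac{CT\|\nabla\omega\|_\infty}{r^3}\int_{B_r(x)}|b|\,dy .
\]
Letting $r\downarrow0$ and using \eqref{eq:flat}, we find $v_t=v_s$ a.e.\ on $Z$.
Now $v_s$ vanishes outside $Z$, while $v_t$ is nonnegative and has the same
integral as $v_s$. Hence $v_t=0$ a.e.\ outside $Z$, for every $t$. By Fubini's
theorem, $\eta'$-a.e.\ curve lies in $Z$ at almost every time, so it has zero
velocity and is constant. This proves (i).

By (i), for every $s$ the nonconstant curves with $\gamma(s)\in Z$ form an
$\eta$-negligible set. Integrating in $s$ and using Fubini's theorem again gives (ii).
\end{proof}

\section{Non-branching of trajectories}\label{s:branch}

We first show that two moving curves cannot separate without forming a triod.

\begin{lemma}\label{lem:ode}
Let $\gamma_1,\gamma_2$ be moving integral curves with
$\gamma_1(\tau)=\gamma_2(\tau)=x$, where $\tau$ is an interior point of a compact
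interval $J\subset I$. If $K:=\gamma_1(J)\cup\gamma_2(J)$ contains no triod, then
$\gamma_1=\gamma_2$ in a neighbourhood of $\tau$.
\end{lemma}

\begin{proof}
\emph{Step 1: near $\tau$, both curves lie on one arc.}
Since $\gamma_1$ is not constant on $J$, there are arcs in $K$ which contain $x$.
Choose one, $A$, in such a way that $x$ is not an endpoint of $A$ if this is
possible. Let $J'\subset J$ be a compact interval centred at $\tau$, so short that
$\gamma_1(J')\cup\gamma_2(J')$ contains no endpoint of $A$ different from $x$.

Suppose that there is a point $p\in\gamma_i(J')\setminus A$. Follow an arc in
$\gamma_i(J')$ from $p$ to $x$ and stop at its first point $q$ in $A$. This gives an
arc $A'\subset K$ with $A'\cap A=\{q\}$. If $q$ is not an endpoint of $A$, then
$A\cup A'$ is a triod, which is excluded. If $q$ is an endpoint of $A$, then $q=x$,
and $A\cup A'$ is an arc through $x$ of which $x$ is not an endpoint. This
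contradicts the choice of $A$. Therefore $\gamma_i(J')\subset A$ for $i=1,2$.

\emph{Step 2: on the arc, the position determines the time.}
As $\Haus^1(A)\le\Haus^1(K)<\infty$, the arc has an arclength parametrization
$c\colon[0,\ell]\to A$. Set $y_0:=c^{-1}(x)$ and $\sigma_i:=c^{-1}\circ\gamma_i$ on
$J'$. For $s<t$ in $J'$, the connected set $\gamma_i([s,t])$ contains the part of
$A$ between $\gamma_i(s)$ and $\gamma_i(t)$, so
\[
|\sigma_i(t)-\sigma_i(s)|\le\Haus^1\big(\gamma_i([s,t])\big)\le(t-s)\sup|b| .
\]
Thus $\sigma_i$ is Lipschitz. For $t\in J'$ and every bounded Borel function $g$ on
$[0,\ell]$ we then have
\begin{equation}\label{eq:subst}
\int_{y_0}^{\sigma_i(t)}g(y)\,dy=\int_\tau^t g(\sigma_i(s))\,\dot\sigma_i(s)\,ds .
\end{equation}
Indeed, both sides integrate $g$ against a finite signed measure, and they agree
for continuous $g$ by the chain rule.

Fix a bounded Borel representative of $c'$. Taking $g=c'$ in \eqref{eq:subst} shows
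that $c'(\sigma_i)\dot\sigma_i=\dot\gamma_i=b(\gamma_i)$ a.e.\ on $J'$. Next take
\[
g_\eps:=\frac{b(c)\cdot c'}{\eps+|b(c)|^2},\qquad\eps>0 .
\]
Since $b(\gamma_i)\ne0$ a.e., \eqref{eq:subst} and dominated convergence give
\[
\int_{y_0}^{\sigma_i(t)}g_\eps\,dy
=\int_\tau^t\frac{|b(\gamma_i(s))|^2}{\eps+|b(\gamma_i(s))|^2}\,ds
\longrightarrow t-\tau\qquad\text{as }\eps\downarrow0 .
\]
The left-hand side depends on $i$ and $t$ only through the number $\sigma_i(t)$.
Hence, for $i,k\in\{1,2\}$ and $t,t'\in J'$,
\begin{equation}\label{eq:clock}
\sigma_i(t)=\sigma_k(t')\quad\Longrightarrow\quad t=t' .
\end{equation}
In particular $\sigma_1$ is injective, hence strictly monotone, and $\sigma_1(J')$ is
a neighbourhood of $y_0$. For $t$ close to $\tau$ we thus have
$\sigma_2(t)=\sigma_1(t')$ for some $t'\in J'$. By \eqref{eq:clock}, $t'=t$, and so
$\gamma_2(t)=\gamma_1(t)$.
\end{proof}

The next statement holds for every bounded Borel field $b$.

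\begin{proposition}\label{prop:disjoint}
Let $\eta$ be admissible. There is an $\eta$-negligible set $R\subset\Gamma$ such
that any two moving curves $\gamma_1,\gamma_2\notin R$ which agree at some time
$\tau\in I$ are equal.
\end{proposition}

\begin{proof}
Let $R$ be the union of the exceptional sets in Lemma~\ref{lem:ham}, over all
rational discs $B$ and all rational $s<t$ in $I$. Let $\gamma_1,\gamma_2\notin R$ be
moving, with $\gamma_1(\tau)=\gamma_2(\tau)=x$.

Since $\gamma_1$ is not constant on any interval, there are rationals $s,t$ with
$0<s<\tau<t<T$, $\gamma_1(s)\ne x$ and $\gamma_1(t)\ne x$. Choose a rational disc
$B$ which contains $x$ but neither $\gamma_1(s)$ nor $\gamma_1(t)$. Let $\mathsf T$
and $H$ be as in Lemma~\ref{lem:ham}, so that $\gamma_1\in\mathsf T$.

Let $J\subset(s,t)$ be a compact interval centred at $\tau$ during which both curves
stay in $B$. By Lemma~\ref{lem:ham}(i), $\gamma_1(J)$ and $\gamma_2(J)$ lie in the
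level set $\{H=H(x)\}$. By Lemma~\ref{lem:ham}(ii), applied to $\gamma_1$ at a
suitable time in $J$, this level set contains no triod. Lemma~\ref{lem:ode} now
gives $\gamma_1=\gamma_2$ near $\tau$.

The set of times in $I$ at which the curves agree is therefore open. It is also
nonempty and closed in $I$, so $\gamma_1=\gamma_2$.
\end{proof}

\section{Renormalization: proof of the Main Theorem}\label{s:main}

\begin{theorem}\label{thm:main}
Let $b\colon\R^2\to\R^2$ be a bounded, compactly supported Borel field satisfying
\eqref{eq:flat}. Let $\rho,u\in L^\infty(I\times\R^2)$ with $\rho\ge0$. If $\rho$ and
$\rho u$ solve \eqref{eq:CE}, then so does $\rho\beta(u)$ for every continuous
$\beta\colon\R\to\R$.
\end{theorem}

\begin{proof}
\emph{Step 1: one measure for $\rho$ and $u$.}
After an affine change of $u$, and the corresponding change of $\beta$, we may assume
that $u$ is Borel and $0\le u\le1$. Let $\chi\colon\R^2\to(0,1]$ be smooth,
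integrable, and equal to $1$ near the support of $b$. Since $b\cdot\nabla\chi=0$, a
bounded function $v$ solves \eqref{eq:CE} if and only if $\chi v$ does. Replacing
$\rho$ by $\chi\rho$, we may thus assume that $\rho\in L^\infty(I;L^1(\R^2))$.

Apply Theorem~\ref{thm:sp} to $\rho u$ and to $\rho(1-u)$, obtaining measures
$\eta_1$ and $\eta_2$. Then $\eta:=\eta_1+\eta_2$ is admissible, and $\eta_1=f\eta$
for a Borel function $f\colon\Gamma\to[0,1]$. Writing $\rho_t=\rho(t,\cdot)$ and
$u_t=u(t,\cdot)$, we have for a.e.\ $t\in I$
\begin{equation}\label{eq:marg}
(e_t)_\#\eta=\rho_t\Leb^2,\qquad
(e_t)_\#(f\eta)=u_t\rho_t\Leb^2=(e_t)_\#\big((u_t\circ e_t)\,\eta\big).
\end{equation}

\emph{Step 2: $u$ is constant along trajectories.}
Fix $t\in I$ for which \eqref{eq:marg} holds. By Lemma~\ref{lem:zero}, up to an
$\eta$-negligible set, the curves with $\gamma(t)\in Z$ are constant and those with
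$\gamma(t)\notin Z$ are moving. Together with Proposition~\ref{prop:disjoint}, this
shows that $e_t$ is injective on a Borel set $G\subset\Gamma$ of full $\eta$-measure.

If $F\subset G$ is compact, then $e_t(F)$ is compact and $G\cap e_t^{-1}(e_t(F))=F$.
Evaluating the second identity in \eqref{eq:marg} on $e_t(F)$, we get
\[
\int_F f\,d\eta=\int_F u_t\circ e_t\,d\eta .
\]
Finite Borel measures on $\Gamma$ are inner regular, so $f=u_t\circ e_t$ $\eta$-a.e.

\emph{Step 3: conclusion.}
By Step 2 and \eqref{eq:marg}, for a.e.\ $t\in I$
\[
\rho_t\,\beta(u_t)\Leb^2=(e_t)_\#\big(\beta(u_t\circ e_t)\,\eta\big)
=(e_t)_\#\big(\beta(f)\,\eta\big).
\]
The right-hand side solves \eqref{eq:CE}, by \eqref{eq:converse} with $g=\beta(f)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By the Calder\'on--Zygmund theorem \cite[Theorem 3.83]{AFP}, a BV field has at a.e.\
$x\in\R^2$ an approximate differential $\nabla b(x)$, in the sense that
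\[
\int_{B_r(x)}|b(y)-b(x)-\nabla b(x)(y-x)|\,dy=o(r^3).
\]
The approximate differential vanishes a.e.\ on $\{b=0\}$
\cite[Proposition 3.73]{AFP}. So \eqref{eq:flat} holds, and Theorem~\ref{thm:main}
applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniq}]
Initial data are understood as weak$^*$ limits, as $t\downarrow0$, of $v(t,\cdot)$
and of $(\rho u)(t,\cdot)$ respectively. By linearity, it suffices to show that a
bounded solution $v$ of \eqref{eq:CE} with zero initial datum vanishes.

Let $w$ be any bounded solution which vanishes for $t<T/2$. By
Theorem~\ref{thm:main}, $|w|=\rho\,|w/\rho|$ is a solution. With $\chi$ as above,
$\chi|w|$ is then an integrable solution, so its mass is constant in time and $w=0$.

Extend $v$ by zero to negative times. As $b$ is autonomous, the last observation
applies to $w(t,x)=v(t-T/2,x)$, and gives $v=0$ for $t<T/2$. It now applies to $v$
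itself, and gives $v=0$.
\end{proof}

\end{document}
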